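\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Roct}{\mathcal{R}_{\mathrm{OCT}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Linear Bounds for Polychromatic Colorings of Octants\\ and of Homothets of Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

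\begin{document}
\maketitle

\begin{abstract}
For a family $\Rcal$ of subsets of $\Rbb^d$, let $m_\Rcal(k)$ be the least $m$ such that every finite point set has a $k$-coloring in which each member of $\Rcal$ with exactly $m$ of the points sees all $k$ colors.
Planken and Ueckerdt proved $m_\Rcal(k)=O(k)$ for several families by constructing $t$-shallow hitting sets, that is, point sets which meet every such member in at least one and at most $t$ points.
Among the colorable families they list, three were left with superlinear bounds: octants, homothets of a triangle, and axis-aligned squares.

We prove the optimal bound $m_\Rcal(k)=O(k)$ for all three.
For octants in $\Rbb^3$, where shallow hitting sets do not exist, this improves $O(k^{5.09})$.
In the plane we show that the homothets of \emph{every} convex polygon admit $t$-shallow hitting sets, with $t$ depending only on the polygon.
Here even $m_\Rcal(2)<\infty$ was known only for triangles and parallelograms.
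\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about coloring a finite set $V\subset\Rbb^d$ so that every sufficiently populated member of a \emph{range family} $\Rcal$ contains all colors.
We treat the following range families:
\begin{itemize}[itemsep=0pt]
\item the family $\Roct=\{(-\infty,a]\times(-\infty,b]\times(-\infty,c] \mid a,b,c\in\Rbb\}$ of \emph{octants} in $\Rbb^3$, and
\item the family $\Rcal_P=\{\lambda P+v \mid \lambda>0,\ v\in\Rbb^2\}$ of \emph{homothets} of a closed convex polygon $P$.
\end{itemize}

The sets $V\cap R$ with $R\in\Rcal$ are called \emph{hyperedges}.
Those of size exactly $m$ form the hypergraph $\Hcal(V,\Rcal,m)$ on the vertex set $V$.
A $k$-coloring of the vertices of a hypergraph is \emph{polychromatic} if no hyperedge misses a color.

\begin{definition}
We write $m_\Rcal(k)$ for the least $m$ such that $\Hcal(V,\Rcal,m)$ has a polychromatic $k$-coloring for all finite $V$, and put $m_\Rcal(k)=\infty$ if there is no such $m$.
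\end{definition}

Since $m_\Rcal(k)\ge k$, a linear upper bound is optimal up to the constant.
The following question is the starting point of Planken and Ueckerdt~\cite{PU}; see also the surveys~\cite{PPT13,DKPPT}.

\begin{question}\label{que:linear}
Does $m_\Rcal(2)<\infty$ imply $m_\Rcal(k)=O(k)$ for every geometric range family $\Rcal$?
\end{question}

They list eight families with $m_\Rcal(2)<\infty$, and after their work a linear bound was missing for three of them.
We supply it in these three cases, and for the homothets of all other convex polygons.

\subsection{Related work}

To our knowledge, the best bounds so far were as follows.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item[] \underline{Linear bounds:}
\item Axis-aligned strips in $\Rbb^d$, for fixed $d$~\cite{PU}.
\item Bottomless rectangles $[a,b]\times(-\infty,c]$~\cite{Asi13}, also together with topless ones~\cite{PU}.
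\item Halfplanes~\cite{SY12} and translates of a convex polygon~\cite{GV09}.
\item[] \underline{Superlinear or no bounds:}
\item For octants, $O(k^{5.09})$, by Cardinal, Knauer, Micek and Ueckerdt~\cite{CKMU14} combined with a bound of Keszegh and P\'alv\"olgyi~\cite{KP15} for two colors.
\item For homothets of a triangle, $O(k^{4.09})$~\cite{CKMU14,KP15}.
\item For axis-aligned squares, and hence for homothets of a parallelogram, $O(k^{8.75})$~\cite{AKV17}.
\item For homothets of any other convex polygon, no finite bound.
Ackerman, Keszegh and Vizer~\cite{AKV17} ask whether $m_{\Rcal_P}(2)<\infty$ for all $P$.
Keszegh and P\'alv\"olgyi showed that this would give a polynomial bound in $k$~\cite{KP14}, and that three colors suffice to avoid monochromatic homothets with many points~\cite{KP19p}.
\end{enumerate}
In contrast, $m_\Rcal(2)=\infty$ for disks, even for unit disks~\cite{PP16}.
Question~\ref{que:linear} is also studied for abstract hereditary families of hypergraphs.
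In that setting P\'alv\"olgyi~\cite{Pal26} recently showed that $m(2)<\infty$ implies the existence of $\eps$-nets of size $O(1/\eps)$.

A set $X$ of vertices of a hypergraph is \emph{hitting} if it meets every hyperedge, and \emph{$t$-shallow} if no hyperedge contains more than $t$ of its elements.
A range family is \emph{shrinkable} if every nonempty hyperedge contains a hyperedge with one point less.
Removing shallow hitting sets one after the other gives the following.

\begin{lemma}[Keszegh and P\'alv\"olgyi~\cite{KP19s}]\label{lem:KP}
If $\Rcal$ is shrinkable and every $\Hcal(V,\Rcal,m)$ has a $t$-shallow hitting set, then $m_\Rcal(k)\le t(k-1)+1$.
\end{lemma}

Planken and Ueckerdt~\cite{PU} construct such sets for strips, for bottomless and topless rectangles, and for unit-height rectangles.
Lower bounds on $t$ appear in~\cite{BCS23}, and a theorem of Alon, Haxell, Milojevi\'c and Verstra\"ete~\cite{AHMV26} lowers $t$ for strips from $O(d)$ to $O(\log d)$.
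For octants no constant $t$ works~\cite{CKMPUV23}.
For squares, for homothets of a triangle and for translates of a convex polygon, the existence of shallow hitting sets is left open in~\cite{PU}.

\subsection{Our results}

\begin{description}[itemsep=3pt]
\item[Section~\ref{sec:octants}.]
We prove $m_{\Roct}(k)=O(k)$, see Theorem~\ref{thm:octants}.
It follows that finite $O(k)$-fold coverings by octants, by homothets of a triangle or by bottomless rectangles decompose into $k$ coverings, see Corollary~\ref{cor:cover}.
The proof passes to a list version of the problem and shows that two partial solutions can be composed at the cost of a constant factor.

\item[Section~\ref{sec:polygons}.]
For every convex polygon $P$, the family $\Rcal_P$ admits $t$-shallow hitting sets with $t=t(P)$, see Theorem~\ref{thm:polygons}.
Hence $m_{\Rcal_P}(k)=O_P(k)$.
This answers the question of Ackerman, Keszegh and Vizer and settles the three cases left open in~\cite{PU}.
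\end{description}

Apart from Lemma~\ref{lem:KP} and the classical theorems of Ramsey and of Erd\H{o}s and Szekeres, we use two earlier results, stated below as Theorems~\ref{thm:nine} and~\ref{thm:ten}.

\paragraph{Notation.}
We write $B(p,\rho)$ for the closed disk with center $p$ and radius $\rho$.
Point sets are in general position: in $\Rbb^3$ no two points share a coordinate, and in $\Rbb^2$ no two points lie on a line parallel to a side of $P$.
This is no restriction, even if some points coincide, because a small perturbation of the points destroys no hyperedge.
In general position both of our families are shrinkable.
(For $\Rcal_P$, enlarge the homothet slightly, translate it generically, and shrink it towards an interior point.)

\section{Octants}
\label{sec:octants}

\begin{theorem}\label{thm:octants}
There is an absolute constant $C$ such that, for every $k$, every finite set $V\subset\Rbb^3$ has a $k$-coloring in which each octant with at least $Ck$ points of $V$ contains all $k$ colors.
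\end{theorem}

We write $p\le q$ if $p_i\le q_i$ for $i=1,2,3$.
Chains and antichains refer to this order.
For $q\in V$ and $i\in\{1,2,3\}$ let
\[
Q_i(q)=\{p\in V \mid p_j\le q_j \text{ for both } j\ne i\}.
\]

We prove a list version of Theorem~\ref{thm:octants}.
Suppose that each $q\in V$ has a possibly empty list $L(q)$ of colors.
A coloring $\varphi$ may give any color to any point; the lists only say which colors are wanted.
For a nonempty set $e\subseteq V$, the \emph{common} colors and the \emph{missing} colors of $e$ are
\[
L(e)=\bigcap_{q\in e}L(q) \qquad\text{and}\qquad M(e)=L(e)\setminus\varphi(e).
\]
Note that $e'\subseteq e$ implies $M(e)\subseteq M(e')$.

\begin{definition}
For reals $\ell,\ell'\ge0$, let $g(\ell,\ell')$ be the least positive integer $n$ with the following property, or $\infty$ if there is none.
For every $V$ and all lists of size at most $\ell$, there is a coloring with $|M(e)|\le\ell'$ for every hyperedge $e$ of size at least $n$.
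\end{definition}

If $\ell<1$, then $g(\ell,\ell')=1$.
Giving all points the same list shows that Theorem~\ref{thm:octants} follows from $g(k,0)=O(k)$.

\subsection{Supplying a Fraction of the Colors}

The first lemma is a greedy coloring of the graph of pairs that share a small hyperedge.
The degeneracy of such graphs is a standard tool, see~\cite{ACCLS09,Smo26}.

\begin{lemma}\label{lem:progress}
Let $\gamma=1/200$. Then $g(\ell,(1-\gamma)\ell)\le\ell$ for all $\ell\ge1$.
\end{lemma}
\begin{proof}
If $\ell\le200$, give each point a color from its list, if there is one.
A hyperedge with $\lfloor\ell\rfloor$ common colors then contains one of them.
So always $|M(e)|\le\ell-1\le(1-\gamma)\ell$.

Let $\ell>200$ and $t=\lfloor\ell/20\rfloor$.
Call a hyperedge $e$ \emph{critical} if $|e|=t$ and $|L(e)|>(1-\gamma)\ell$.
By shrinkability it suffices to put $\gamma\ell$ common colors into every critical hyperedge.

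Join two points if they lie in a common critical hyperedge $e$.
For such a pair $p,q$ we may assume $p\in Q_i(q)$ for some $i$.
Every point of $Q_i(q)$ whose $i$-th coordinate is at most $p_i$ lies in $e$.
So $p$ is among the $t$ points of $Q_i(q)$ with the smallest $i$-th coordinates.
Thus the graph has an orientation with out-degrees at most $3t$, and we can order $V$ so that each point has at most $6t$ earlier neighbors.

We color in this order, isolated points arbitrarily.
If $q$ is not isolated, then $L(q)$ has at least $(1-\gamma)\ell-6t\ge\ell/2$ colors that are not used on earlier neighbors.
Moreover $|L(q)\setminus L(p)|<\gamma\ell$ for every neighbor $p$.
By averaging, one of the unused colors is absent from the lists of at most $12\gamma t$ earlier neighbors, and we give it to $q$.

Let $e$ be critical. Its points have distinct colors.
There are at most $12\gamma t^2$ pairs $p,q\in e$ with $p$ earlier than $q$ and $\varphi(q)\notin L(p)$.
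Hence one point $p$ among the first $\lceil t/2\rceil$ points of $e$ is the earlier point of at most $24\gamma t$ such pairs.
So $e$ contains at least $\lfloor t/2\rfloor-24\gamma t\ge4\gamma\ell-1.2\gamma\ell$ colors from $L(p)$.
Fewer than $\gamma\ell$ of them lie outside $L(e)$, so more than $\gamma\ell$ lie in $L(e)$.
\end{proof}

\subsection{Composing Colorings}

We need to split $V$ into parts that are dense in all large hyperedges.

\begin{theorem}[Keszegh and P\'alv\"olgyi~\cite{KP15}]\label{thm:nine}
Every finite set in $\Rbb^3$ has a $2$-coloring in which each octant with at least $9$ of its points contains both colors.
\end{theorem}

The covering argument in the next proof is that of~\cite{CKMU14}.

\begin{lemma}\label{lem:split}
If no chain in $V$ has more than $h$ points, then $V$ has a partition into $V_0,V_1,V_2,V_3$ with $|e\cap V_i|\ge|e|/289-h$ for every hyperedge $e$ and every $i$.
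\end{lemma}
\begin{proof}
As $V$ is a union of $h$ antichains, it suffices to treat the case $h=1$.
Color $V$ red and blue by Theorem~\ref{thm:nine}, and let $e$ be a hyperedge with $r$ red points.
Insert these $r$ points in order of their third coordinates, and keep track of the maximal open lower-left quadrants that avoid their projections to the first two coordinates.
At first there is one, the whole plane, and each insertion creates at most two new ones.
Extend each quadrant to an open octant that ends at the height where the quadrant is destroyed, or at infinity.
These at most $2r+1$ octants avoid the red points of $e$.
They cover the blue points of $e$, because $V$ is an antichain.
Each of them meets $e$ in a hyperedge without red points, which has size at most $8$.

Thus $|e|\le r+8(2r+1)$, and so $r\ge|e|/17-1/2$.
The same holds for blue.
Splitting both color classes once more in this way gives the four parts.
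\end{proof}

\begin{lemma}\label{lem:compose}
Let $B=2\cdot10^8$. For $\ell\ge1$ and $\ell',\ell''\ge0$ we have
\[
g(\ell,\ell'')\le B\cdot\max\{\ell,\ g(\ell,\ell'),\ g(\ell',\ell'')\}.
\]
\end{lemma}
\begin{proof}
Let $n=\max\{\lfloor\ell\rfloor,g(\ell,\ell'),g(\ell',\ell'')\}$, which we may assume to be finite.
Let $V$ be given with lists of size at most $\ell$.

\begin{claim}
We may assume that no chain in $V$ has more than $\ell$ points.
\end{claim}
\begin{claimproof}
Let $V'$ be the set of points that are not the top of a chain with more than $\ell$ points.
Suppose $V'$ is colored as required, and color the other points arbitrarily.
Put $D(q)=\{p\in V \mid p\le q\}$.
Call a color \emph{useful} for $q$ if it lies in $L(D(q))$ and does not appear on $D(q)\setminus\{q\}$.
Go through $V$ in a linear extension of $\le$.
Whenever the color of $q$ is not useful for $q$ but another color is, recolor $q$ with a useful color.
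A hyperedge $e$ containing $q$ contains $D(q)$, so no set $M(e)$ gains a color in this process.

Let $q\notin V'$ be the top of a chain $q_1<\dots<q_s$ with $s>\ell$.
Suppose that in the end some color lies in $M(D(q))$.
This color was useful for every $q_i$, so every $q_i$ ends up with a useful color.
These are $s$ distinct colors from $L(q_1)$, which is impossible.
Hence $M(e)=\emptyset$ for every hyperedge $e\not\subseteq V'$.
All other hyperedges are hyperedges of $V'$.
\end{claimproof}

By Lemma~\ref{lem:split} we can now partition $V$ into $V_0,\dots,V_3$ so that
\begin{equation}\label{eq:dense}
|e\cap V_i|\ge|e|/289-n \qquad\text{for every hyperedge $e$ and every $i$.}
\end{equation}
Color $V_0$ so that its hyperedges of size at least $n$ have at most $\ell'$ missing colors.

Put $w=578n$.
Let $i\in\{1,2,3\}$ and $q\in V_i$ with $|Q_i(q)|\ge w$.
Let $K(q)$ consist of the $w$ points of $Q_i(q)$ with the smallest $i$-th coordinates.
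This is a hyperedge, so it has at least $n$ points in $V_0$ by~\eqref{eq:dense}.
The \emph{lift} $q^*$ of $q$ is the coordinatewise maximum of $K(q)\cup\{q\}$.
We give it the list
\[
L^*(q^*)=M(K(q)\cap V_0),
\]
which has size at most $\ell'$.
Let $V_i^*$ be the multiset of lifts of points of $V_i$.
Color $V_i^*$ so that, with respect to the lists $L^*$, its hyperedges of size at least $n$ have at most $\ell''$ missing colors.
Give each $q$ the color of $q^*$, and color points without a lift arbitrarily.

Let $O$ be an octant such that $e=O\cap V$ has at least $Bn$ points.
We show that $|M(e)|\le\ell''$.
Call $q\in e$ \emph{$i$-good} if $|Q_i(q)\cap e|\ge w$.

\begin{claim}\label{cl:good}
For some $i\in\{1,2,3\}$, at least $n$ points of $e\cap V_i$ are $i$-good.
\end{claim}
\begin{claimproof}
Put $N=289(2w+2n)$, and note that $|e|\ge Bn\ge289(2N+2n)$.
If all but at most $2N$ points of $e$ are $3$-good, then~\eqref{eq:dense} gives the claim with $i=3$.

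Otherwise there is a point $a\in e$ that is not $3$-good and for which both hyperedges
\[
e_1=\{q\in e \mid q_1\le a_1\} \qquad\text{and}\qquad e_2=\{q\in e \mid q_2\le a_2\}
\]
have more than $N$ points.
We have $|e_1\cap e_2|=|Q_3(a)\cap e|<w$.
Let $z_j$ be the $w$-th smallest third coordinate in $e_j$.
By symmetry, assume $z_1\le z_2$.
If $q\in e_2\setminus e_1$ and $q_3\ge z_2$, then $Q_2(q)$ contains the $w$ points of $e_1$ with the smallest third coordinates.
So all but at most $2w$ points of $e_2$ are $2$-good.
By~\eqref{eq:dense} we have $|e_2\cap V_2|\ge2w+n$, and the claim holds with $i=2$.
\end{claimproof}

If $q\in e\cap V_i$ is $i$-good, then $K(q)\subseteq e$ and thus $q^*\in O$.
So for the $i$ of Claim~\ref{cl:good}, the hyperedge $e^*=O\cap V_i^*$ has size at least $n$.
Conversely, every $q^*\in e^*$ satisfies $K(q)\cup\{q\}\subseteq e$.
Therefore each color in $M(e)$ lies in $L^*(q^*)$ and differs from the color of $q^*$.
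So all colors in $M(e)$ are missing colors of $e^*$, and there are at most $\ell''$ of those.
\end{proof}

One application of Lemma~\ref{lem:progress} gains much less than the factor $B$ that a composition costs.
We therefore first amplify the gain to $B$, at a large but constant price.
In the recursion that follows, this price is paid only once.

\begin{proof}[Proof of Theorem~\ref{thm:octants}]
Lemmas~\ref{lem:progress} and~\ref{lem:compose} give, by induction on $j\ge1$,
\[
g(\ell,(1-\gamma)^j\ell)\le B^{j-1}\ell \qquad\text{for all }\ell\ge1.
\]
Fix $j$ with $(1-\gamma)^j\le1/B$, so that $g(\ell,\ell/B)\le B^{j-1}\ell$.
We claim that $g(\ell,0)\le B^j\ell$ for all $\ell\ge1$, and use induction on $\lfloor\log_B\ell\rfloor$.
We have $g(\ell/B,0)\le B^{j-1}\ell$, trivially if $\ell<B$ and by induction otherwise.
Now Lemma~\ref{lem:compose} yields
\[
g(\ell,0)\le B\cdot\max\{\ell,\ g(\ell,\ell/B),\ g(\ell/B,0)\}\le B^j\ell.
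\]
So the theorem holds with $C=B^j$.
\end{proof}

The usual reduction~\cite{CKMU14,KP15} turns this into a statement about coverings.

\begin{corollary}\label{cor:cover}
Every finite family of octants, of homothets of a triangle, or of bottomless rectangles can be split into $k$ subfamilies, each of which covers all points that the family covers at least $Ck$ times.
\end{corollary}
\begin{proof}
In each case there is a linear map $\psi$ into $\Rbb^3$ such that every member has the form $\{p \mid c\le\psi(p)\}$ with $c\in\Rbb^3$.
Apply Theorem~\ref{thm:octants} to the points $c$.
\end{proof}

\section{Homothets of a Convex Polygon}
\label{sec:polygons}

\begin{theorem}\label{thm:polygons}
For every convex polygon $P$ there is a $t$ such that $\Hcal(V,\Rcal_P,m)$ has a $t$-shallow hitting set for every finite $V\subset\Rbb^2$ and every $m\ge1$.
Consequently $m_{\Rcal_P}(k)\le t(k-1)+1$.
\end{theorem}

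We shall choose in each hyperedge a point that lies between two large sets of other points, and call this configuration an anchor.
Section~\ref{sec:anchors} shows that points of anchors which avoid each other form a shallow set.
Section~\ref{sec:rings} divides the hyperedges into deep and flat ones.
Sections~\ref{sec:deep} and~\ref{sec:flat} select anchors for these two kinds.

Let $U$ be the set of outer unit normals of the sides of $P$, regarded as linear functions.
A \emph{corner} is a pair $(x,y)$ of normals of adjacent sides.
We use $x$ and $y$ as coordinates, and call a set $\{x\le\alpha,\ y\le\beta\}$ a \emph{wedge} for this corner.
Convexity enters through two facts.
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item\label{P1} If $(x,y)$ is a corner, then no normal in $U$ equals $cx+c'y$ with $c,c'>0$.
\item\label{P2} There is a $\kappa=\kappa(P)$ such that for every homothet $f$ with $\diam f>\kappa\delta$, the side lines of $f$ within distance $\delta$ of a given point of $f$ all pass through one vertex of $f$.
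\end{enumerate}
Fact~\ref{P2} follows from scaling and compactness.

We use positive constants $\eta,\theta,K,\Gamma,\eps$, chosen in this order.
Each of $1/\eta$, $1/\theta$, $K$, $\Gamma$, $1/\eps$ is sufficiently large in terms of $P$ and the earlier ones.
The letters $c$ and $C$, also with primes, denote positive constants depending only on $P$ and $\eta$, unless they are introduced as coefficients.
Fix $V$ and $m$.
We may assume $|V|\ge m$, as otherwise there is no hyperedge, and $m\ge1/\eps$, as otherwise $V$ itself is $(1/\eps)$-shallow.
Put $w=\lceil\eps m\rceil$.

\subsection{Anchors}
\label{sec:anchors}

\begin{definition}
An \emph{anchor} for the corner $(x,y)$ consists of a point $p\in V$, two sets $A,D\subseteq V$ of size $w$, a radius $\lambda$ and a wedge $\omega=\{x\le\alpha,\ y\le\beta\}$, such that:
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item\label{A1} $A\cup\{p\}\cup D\subseteq\omega\cap B(p,\lambda)$.
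\item\label{A2} For all $u\in U$, $s\in A$ and $d\in D$, the value $u(p)$ lies strictly between $u(s)$ and $u(d)$.
\item\label{A3} The \emph{hull} $h=\omega\cap B(p,K\lambda)$ contains at most $m$ points of $V$.
\end{enumerate}
The data of an anchor $a$ carry the index $a$.
Two anchors $a,b$ are \emph{independent} if $p_a\notin h_b$ and $p_b\notin h_a$, and \emph{dependent} otherwise.
\end{definition}

\begin{lemma}\label{lem:shallow}
There is a $T=T(P,\eps)$ such that no homothet with at most $m$ points of $V$ contains the points $p_a$ of $T$ pairwise independent anchors for the same corner.
\end{lemma}
\begin{proof}
Suppose that $f$ is such a homothet and $T$ is huge.
We first replace the sets $A_a$ and $D_a$ by single \emph{representatives} $s_a\in A_a$ and $d_a\in D_a$.
Call the sequence $(s_a)$ \emph{shared} if it is constant.
Call it \emph{private} if $s_a\notin f$ and $s_a\notin h_b$ for all $a$ and all $b\ne a$.
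The same terms apply to $(d_a)$.

\begin{claim}
Given $t$, if $T$ is large enough we can keep $t$ anchors and choose representatives so that each of the two sequences is shared or private.
\end{claim}
\begin{claimproof}
It suffices to do this for $(s_a)$ and then repeat the argument for $(d_a)$.
If some point lies in $t$ of the sets $A_a$, we are done.
Otherwise choose each $s_a\in A_a$ uniformly at random.
Any set of at most $m$ points, such as $f\cap V$ or $h_b\cap V$, then contains $s_a$ for at most $tm/w\le t/\eps$ indices $a$ in expectation.
So $t$ randomly chosen anchors violate privacy with probability at most $t^3/(\eps(T-1))<1$.
\end{claimproof}

Number the anchors so that $\lambda_1\ge\lambda_2\ge\cdots$.
By Ramsey's theorem we may assume that each of the finitely many alternatives below, concerning one anchor or a pair $a<b$, always has the same outcome.
In the end we need only four anchors.
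In particular, a private sequence lies beyond one fixed side of $f$.
We call the normal of this side the normal of the sequence.

\begin{claim}\label{cl:outside}
For $a<b$, the point $p_b$ and the private representatives of $b$ lie outside $\omega_a$.
\end{claim}
\begin{claimproof}
These points lie outside $h_a$, so it suffices to show $|p_a-p_b|\le C\lambda_a$.
This is clear if one sequence is shared.
If both are private, their normals differ by~\ref{A2}.
Both $p_a$ and $p_b$ are within distance $\lambda_a$ of the two corresponding side lines of $f$.
If these lines cross, the two points lie in a parallelogram of diameter at most $C\lambda_a$.
If they are parallel, then $\diam f\le\kappa\lambda_a$ by~\ref{P2}.
\end{claimproof}

After exchanging $x$ and $y$ if necessary, we have $y(p_b)>\beta_a$ for all $a<b$.
After exchanging $A$ and $D$ if necessary, $d_a$ is the representative with the larger value of $y$.
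Thus
\begin{equation}\label{eq:heights}
y(s_a)<y(p_a)<y(d_a)\le\beta_a<y(p_{a+1}).
\end{equation}
So $(d_a)$ is private.
Its normal $u$ satisfies $u(d_a-p_b)>0$ for all $a,b$.
If $(s_a)$ is private as well, with normal $u'$, then~\ref{A2} gives $u(s_b)<u(p_b)$ and $u'(d_a)<u'(p_a)$.
In that case
\begin{equation}\label{eq:cone}
u(d_a-s_b)>0>u'(d_a-s_b)\qquad\text{for all }a,b.
\end{equation}

\medskip\noindent\textbf{Case 1:} $p_a\notin\omega_b$ for all $a<b$.

By~\eqref{eq:heights} this means $x(p_a)>\alpha_b$ for $a<b$.
The \emph{signs} of a vector $v$ are the signs of $x(v)$ and $y(v)$.
Suppose a normal in $U$ is positive on a vector with signs $(+,-)$ and on a vector with signs $(-,+)$.
Then its coefficients with respect to $x$ and $y$ are nonzero and have the same sign.
By~\ref{P1} both are negative, and we call the normal \emph{negative}.

Let $r_a\in\{s_a,d_a\}$ be the representative with $x(r_a)>x(p_a)$.
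As $x(r_a)>\alpha_{a+1}$, the sequence $(r_a)$ is private.
We have $x(r_2)\le\alpha_2<x(p_1)\le\alpha_1$, so Claim~\ref{cl:outside} forces $y(r_2)>\beta_1$.
Hence $r_2-p_1$ has signs $(-,+)$, while $r_2-p_3$ has signs $(+,-)$.
So the normal of $(r_a)$ is negative.
It is positive on $r_2-p_2$, which implies $y(r_2)<y(p_2)$.
Thus $r_a=s_a$, the normal $u'$ is negative, and~\eqref{eq:cone} applies.

The vector $d_2-s_1$ has signs $(-,+)$, since $x(d_2)\le\alpha_2<x(s_1)$ and $y(d_2)>\beta_1$.
The vector $d_1-s_2$ has $y<0$ and $u'<0$, so it has signs $(+,-)$.
By~\eqref{eq:cone}, $u$ is negative too.
Up to positive factors, write $u=-(x+\sigma y)$ and $u'=-(x+\sigma'y)$.
Then~\eqref{eq:cone} implies $(\sigma'-\sigma)y>0$ on both vectors.
But $y$ has opposite signs on them, a contradiction.

\medskip\noindent\textbf{Case 2:} $p_a\in\omega_b$ for all $a<b$.

By independence, $|p_a-p_b|>K\lambda_b$ for $a<b$.
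Suppose first that $y(s_b)>\beta_a$ for all $a<b$.
Then $(s_a)$ is private.
Since $\diam f>K\lambda_2$, fact~\ref{P2} shows that the sides with normals $u$ and $u'$ meet in a vertex $v$ of $f$, and $|p_2-v|\le C\lambda_2$.
Write $y=\sigma u+\sigma'u'$.
As $y(d_1-s_2)<0<y(d_2-s_1)$, we get $\sigma\sigma'>0$ from~\eqref{eq:cone}, and then $\sigma,\sigma'<0$ from~\ref{P1}.
Hence $y(q-v)\ge c|q-v|$ for all $q\in f$.
In particular
\[
y(p_1-v)\ge c(K-C)\lambda_2>C\lambda_2\ge y(p_2-v),
\]
contrary to~\eqref{eq:heights}.

So $y(s_b)\le\beta_a$ for all $a<b$.
Then $\beta_1\ge y(p_4)-\lambda_4$.
By~\eqref{eq:heights}, the values of $y$ on $p_2,d_2,p_3,d_3,d_4$ are all within $\lambda_4$ of $y(p_4)$.
As $|p_3-p_4|>K\lambda_4$, it follows that $|x(p_3-p_4)|\ge cK\lambda_4$.

We claim that $x(p_3)$ lies between $x(p_4)$ and $x(d_j)$ for some $j\in\{2,3\}$.
If $(s_a)$ is shared, then $|s_3-p_4|\le\lambda_4$, and $j=3$ works by~\ref{A2}.
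If $(s_a)$ is private, then $x(s_b)>\alpha_a$ for $a<b$ by Claim~\ref{cl:outside}.
So $x(p_3)<x(s_4)\le x(p_4)+\lambda_4$, and hence $x(p_3)<x(p_4)$.
By~\ref{A2}, either $x(d_3)<x(p_3)$, or $x(d_2)<x(s_3)<x(p_3)$.
This proves the claim.

Now $u$ is positive on both $d_j-p_4$ and $d_4-p_3$.
On these two vectors $|y|\le2\lambda_4$, whereas $x$ has opposite signs and absolute value at least $(cK-1)\lambda_4$.
As $U$ is finite and $K$ is large, this forces $u=\pm y$.
But $u$ is positive on $d_2-p_2$ and on $d_2-p_4$, where $y$ has opposite signs by~\eqref{eq:heights}.
This is the final contradiction.
\end{proof}

\subsection{Deep and Flat Hyperedges}
\label{sec:rings}

Cut the circle of unit vectors at all $v$ with $|u(v)|=\theta$ for some $u\in U$.
Consider one of the resulting closed \emph{arcs}.
Since $\theta$ is small, every normal has constant sign and absolute value at least $\theta$ on it, except possibly for one pair $\pm u$ with $|u|\le\theta$ on the arc.
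If there is such a pair, we call the arc \emph{parallel} to $u$ and to $-u$.

For each hyperedge of $\Hcal(V,\Rcal_P,m)$ fix one homothet $e$ that captures it.
From now on we identify the hyperedge with $e$.
Put $r=42^2+1$.

\begin{lemma}\label{lem:rings}
There are a point $z\in V\cap e$ and sets $R_1,\dots,R_r\subseteq(V\cap e)\setminus\{z\}$, called \emph{rings}, each of size at least $8w$, with the following properties.
Here $\rho_i^-$ and $\rho_i^+$ are the least and the greatest distance from $z$ to a point of $R_i$.
\begin{enumerate}[label=(R\arabic*),itemsep=0pt]
\item $\rho_{i+1}^-\ge\Gamma\rho_i^+$ for all $i<r$.
\item The directions from $z$ to the points of all rings lie in one arc.
\item Each side line of $e$ is either \emph{near}, at distance at most $\rho_1^-/\Gamma$ from $z$, or \emph{far}, at distance at least $\Gamma\rho_r^+$ from $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
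Choose $M=M(\Gamma)$ so that $M/2$ disks of radius $1/2$ can cover a disk of radius $2\Gamma+1$.
Start with $S=V\cap e$.
Take a smallest disk $B(o,\rho)$ with at least $|S|/M$ points of $S$.
By minimality, $B(o,(2\Gamma+1)\rho)$ contains at most half of $S$.
Make the points of $S$ outside this larger disk a ring, replace $S$ by $S\cap B(o,\rho)$, and repeat a large constant number of times.
Since $m\ge1/\eps$, we have $|S|>M$ throughout.
Let $z$ be a point of the last set $S$.
Listed from the inside out, the rings satisfy (R1), and each has a constant fraction of the $m$ points.

Restrict each ring to its most popular arc, and keep $(|U|+1)(r+2)$ rings with the same arc.
Split them into $|U|+1$ groups of $r+2$ consecutive rings.
For some group, no side line has its distance from $z$ within the range of distances spanned by the group.
Take this group without its first and last ring.
The rings have size at least $8w$ because $\eps$ is small.
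\end{proof}

We also call the normals of $e$ near or far.
By~\ref{P2} the near normals belong to one corner.
If $\omega$ is the wedge of $e$ at any corner that includes all near normals, then
\begin{equation}\label{eq:local}
e\cap B(z,\Gamma\rho_r^+)=\omega\cap B(z,\Gamma\rho_r^+).
\end{equation}
For a near normal $u$ and a point $q$ of a ring we have
\begin{equation}\label{eq:near}
u(q-z)\le|q-z|/\Gamma<\theta|q-z|.
\end{equation}
We call $e$ \emph{flat} if its arc is parallel to a near normal, and \emph{deep} otherwise.

Below we give each hyperedge a \emph{type}, which determines a corner, and an anchor for this corner whose hull lies in $e$.
The number of types depends only on $P$.
A set of anchors is \emph{$\ell$-sparse} if any $\ell$ of them include two independent ones.

\subsection{Deep Hyperedges}
\label{sec:deep}

The type of a deep hyperedge $e$ consists of its set of near normals and a corner $(x,y)$ that includes them.
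Let $\omega$ be the wedge of $e$ at this corner.

Let $n$ be a normal to which the arc is not parallel.
As $\theta\Gamma>1$, the sign of $n(q'-q)$ is the same for all $q\in R_i$ and $q'\in R_j$ with $i<j$.
If the arc is parallel to no normal, take $A\subseteq R_1$, $p\in R_2$ and $D\subseteq R_3$.
If it is parallel to $u$, pick in each of $R_1,\dots,R_5$ a point with the median value of $u$.
Three of these five values form a monotone subsequence.
Let $p$ be the middle one of the three points.
Take $A$ and $D$ from the other two rings, on the side of their medians that faces away from $u(p)$.
In both cases~\ref{A2} holds.

Let $\lambda$ be the greatest distance from $p$ to $A\cup D$.
Moreover, let $F$ be a set of $w$ points of $R_6$, and let $\Lambda$ be the greatest distance from $p$ to $F$.
By~\eqref{eq:near}, every near normal is at most $-\theta$ on the arc.
Since $\lambda\le2\rho_5^+$, $\Lambda\le2\rho_6^+$ and $\Gamma$ is large, we get:
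\begin{enumerate}[label=(D\arabic*),itemsep=0pt]
\item\label{D1} Every $q\in F$ satisfies $|q-p|>(K+1)\lambda$, and $u(q)\le u(p)-K\lambda$ for all near normals $u$.
\item\label{D2} No far side line meets $B(p,2K\Lambda)$. In particular $\omega\cap B(p,2K\Lambda)\subseteq e$.
\end{enumerate}
So we have an anchor with hull in $e$.
We write $h^+=\omega\cap B(p,K\Lambda)$, so that $h\subseteq h^+$.

The two passes in the next proof follow the construction of quasi-kernels by Chv\'atal and Lov\'asz~\cite{CL74}.

\begin{lemma}\label{lem:deep}
Among the anchors of one deep type there is a $(\lfloor m/w\rfloor+1)$-sparse set whose points hit all hyperedges of this type.
\end{lemma}
\begin{proof}
Order the anchors by increasing $\beta$, breaking ties arbitrarily.
In a forward pass, \emph{list} an anchor $b$ unless some earlier listed anchor $a$ has $p_a\in h_b^+$ and $\lambda_a\le\Lambda_b$.
Then go through the listed anchors backwards.
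\emph{Keep} an anchor $a$ unless some later kept anchor $b$ has $p_b\in h_a$ and $x(p_b)\le x(p_a)$.

\begin{claim}
The points of the kept anchors hit every hyperedge of the type.
\end{claim}
\begin{claimproof}
Let $i$ be the anchor of the hyperedge $e_i$.
There is a listed anchor $a$, possibly $a=i$, with $\beta_a\le\beta_i$, $p_a\in h_i^+$ and $\lambda_a\le\Lambda_i$.
If $a$ is kept, we are done.
Otherwise some kept $b$ has $p_b\in h_a$ and $x(p_b)\le x(p_a)\le\alpha_i$.
Then $y(p_b)\le\beta_a\le\beta_i$ and $|p_b-p_i|\le K\lambda_a+K\Lambda_i\le2K\Lambda_i$.
So $p_b\in e_i$ by~\ref{D2}.
\end{claimproof}

\begin{claim}\label{cl:scales}
If $a$ and $b$ are kept and dependent, and $a$ is earlier, then $\lambda_a>\Lambda_b$.
\end{claim}
\begin{claimproof}
If $p_a\in h_b^+$, this holds because $b$ was listed.
Otherwise $p_b\in h_a$.
As $a$ was kept, $x(p_a)<x(p_b)\le\alpha_b$.
Also $y(p_a)\le\beta_a\le\beta_b$, so $p_a\in\omega_b$.
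Hence $K\Lambda_b<|p_a-p_b|\le K\lambda_a$.
\end{claimproof}

Let $1,\dots,\ell$ be pairwise dependent kept anchors, in their order.
For $a<b$, Claim~\ref{cl:scales} gives $|p_a-p_b|\le K\lambda_a$ and then $F_b\subseteq B(p_a,(K+1)\lambda_a)$.
By~\ref{D1} the sets $F_1,\dots,F_\ell$ are therefore disjoint.

We show that they all lie in $e_1$.
Let $b>1$ and $q\in F_b$.
By~\ref{D2}, $q$ is not beyond a far side of $e_1$.
Since $p_1\in h_b$ or $p_b\in h_1$, some point $p'\in e_1$ has $|p'-p_b|\le K\lambda_b$.
The near normals of $e_1$ are those of $e_b$, and for each of them~\ref{D1} gives $u(q)\le u(p_b)-K\lambda_b\le u(p')$.
So $q\in e_1$.
It follows that $\ell w\le m$.
\end{proof}

\subsection{Flat Hyperedges}
\label{sec:flat}

Let $e$ be flat, with its arc parallel to the near normal $y$.
The arc contains one of the two directions of the side with normal $y$.
Let $(x,y)$ be the corner at the end from which this direction points along the side.
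The normal at the other end is at least $\theta$ on the arc, so it is not near by~\eqref{eq:near}.
Hence~\eqref{eq:local} holds for the wedge $\omega=\{x\le\alpha,\ y\le\beta\}$ of $e$ at this corner.
The type of $e$ is the ordered pair $(x,y)$, which we now fix.

We shall choose the points of the anchors from a shallow hitting set for bottomless rectangles.

\begin{theorem}[Planken and Ueckerdt~\cite{PU}]\label{thm:ten}
For every finite planar point set and every $w\ge1$, the hyperedges of size $w$ captured by bottomless rectangles have a $10$-shallow hitting set.
\end{theorem}

A bottomless rectangle reaches far below a homothet of the same width.
To avoid this we replace the horizontal order by a Z-order~\cite{Mor66}; see~\cite{CHJ20} for other geometric uses of such orders.
Take the coordinates
\[
\mu_1=x-y/\eta \qquad\text{and}\qquad \mu_2=x-y/(2\eta),
\]
and consider the half-open dyadic squares in these coordinates.
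Order the four quadrants lexicographically, and likewise the four children of each dyadic square.
This defines a linear order $\prec$ on the plane in which every dyadic square is an interval.
It has two properties.
\begin{enumerate}[label=(Z\arabic*),itemsep=0pt]
\item\label{Z1} If $\mu_1(q)\le\mu_1(o)$ and $\mu_2(q)\le\mu_2(o)$, then $q\preceq o$.
In particular, $q\preceq o$ if $x(q)\le x(o)$ and $y(q)\ge y(o)$.
\item\label{Z2} Every disk of radius $\rho$ is covered by at most four intervals of $\prec$ that meet it and have diameter at most $C\rho$.
\end{enumerate}
For a point $o$ and $\tau>0$ define
\[
G(o)=\{q \mid q\preceq o,\ y(q)\le y(o)\}, \qquad
T_\tau(o)=\{q \mid 0\le y(o-q)\le\tau\,x(o-q)\}.
\]
Applying~\ref{Z1} to $(q,o)$ and to $(o,q)$ gives
\begin{equation}\label{eq:sandwich}
T_\eta(o)\subseteq G(o)\subseteq T_{2\eta}(o).
\end{equation}

A \emph{bottomless set} is a set $V\cap I\cap\{y\le b\}$, where $I$ is an interval of $\prec$ and $b\in\Rbb$.
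Apply Theorem~\ref{thm:ten} to $V$, using the rank in $\prec$ as the horizontal coordinate and $y$ as the vertical one.
We obtain a set $Y\subseteq V$ that meets every bottomless set of size $w$ in at least one and at most ten points.
A bottomless set of size $n$ can be covered by $\lceil n/w\rceil$ bottomless sets of size $w$, so it contains at most $10\lceil n/w\rceil$ points of $Y$.

\begin{lemma}\label{lem:flatanchor}
Every flat hyperedge $e$ of type $(x,y)$ has an anchor with wedge $\omega$ and hull $h\subseteq e$ such that, with $v$ the apex of $\omega$:
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item\label{F1} $p\in Y\cap G(v)$ and $\beta-y(p)\le\lambda$.
\item\label{F2} The set $h\cap G(v)$ contains at most $40\lceil m/w\rceil$ points of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the arc we have $x\le-2c$ and $|y|\le\theta$, where $c$ depends only on $P$.
Let $o_0,o_1,\dots,o_r$ be the points on the line $y=\beta$ with $x(o_0)=x(z)$ and $x(o_i)=x(z)-c\rho_i^-$.
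Since $y$ is near, $|o_0-z|\le C\rho_1^-/\Gamma$.
By~\ref{Z1} we have $G(v)\supseteq G(o_0)\supseteq G(o_1)\supseteq\cdots$.
For $q\in R_i$ we have $x(o_i-q)\ge c|q-z|$ and $0\le\beta-y(q)\le2\theta|q-z|$.
As $\theta$ is small compared to $\eta$, this shows $R_i\subseteq T_\eta(o_i)\subseteq G(o_i)$.

For $i\le j$ put $Z_{i,j}=G(o_i)\cap B(z,C'\rho_j^+)$, where $C'$ is a large constant.
By~\eqref{eq:local} these sets lie in $e$.
They also lie in the cone $T_{2\eta}(o_0)$, and the distances from $o_0$ to $Z_{i,j}$ are between $c\rho_i^-$ and $2C'\rho_j^+$.
Since $\eta$ is small, every normal $n\ne\pm y$ has constant sign on the directions of this cone and is bounded away from zero there.
As $\Gamma$ is large, we conclude:
\begin{equation}\label{eq:monotone}
\text{the sign of $n(q'-q)$ is the same for all $q\in Z_{i,j}$ and $q'\in Z_{i',j'}$ with $j<i'$.}
\end{equation}

Apply~\ref{Z2} to $B(z,\rho_i^+)$.
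For one of the four intervals $I$, the bottomless set $S_i=V\cap I\cap G(o_i)$ contains a quarter of $R_i$.
So $|S_i|\ge2w$ and $S_i\subseteq Z_{i,i}$.
The $w$ points of $S_i$ with the smallest values of $y$ form a bottomless set, so they include a point $q_i\in Y$.
By the Erd\H{o}s--Szekeres theorem there is an increasing or decreasing sequence of indices $i_1,\dots,i_{43}$ with $y(q_{i_1})<\dots<y(q_{i_{43}})$.

Let $p=q_{i_{42}}$, and let $D$ consist of the $w$ points of $S_{i_{43}}$ with the largest values of $y$.
Then $y>y(p)$ on $D$.
Let $i$ and $j$ be the least and the greatest of $i_1,\dots,i_{41}$.
The points $q_{i_1},\dots,q_{i_{41}}$ lie in $G(o_i)\cap B(z,(C+1)\rho_j^+)$, with $C$ as in~\ref{Z2}.
Applying~\ref{Z2} to this disk, we find an interval $I$ that contains eleven of them.
The bottomless set $V\cap I\cap G(o_i)\cap\{y<y(p)\}$ then has eleven points of $Y$, and therefore more than $w$ points.
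It lies in $Z_{i,j}$.
Let $A$ consist of $w$ of its points.

Now~\ref{A2} holds for $\pm y$ by construction, and for the other normals by~\eqref{eq:monotone}.
Let $\lambda$ be the greatest distance from $p$ to $A\cup D$.
Then $\lambda\le2C'\rho_r^+$, so~\eqref{eq:local} gives
\[
\omega\cap B(p,(C+1)K\lambda)\subseteq e.
\]
In particular $h\subseteq e$, and we have an anchor.

One of $A$ and $D$ lies within distance $|p-o_0|/2$ of $o_0$, so $|p-o_0|\le2\lambda$.
As $p\in T_{2\eta}(o_0)$, we get $\beta-y(p)\le4\eta\lambda\le\lambda$, which proves~\ref{F1}.
For~\ref{F2}, cover $B(p,K\lambda)$ by four intervals as in~\ref{Z2}.
Each of them meets $V\cap G(v)$ in a bottomless set that lies in $e$, and so has size at most $m$.
\end{proof}

\begin{lemma}\label{lem:flat}
Among the anchors of one flat type there is a $6(40\lceil m/w\rceil+1)$-sparse set whose points hit all hyperedges of this type.
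\end{lemma}
\begin{proof}
Go through the anchors by increasing $\beta$.
Keep an anchor if its hull contains no point of an anchor kept earlier.
The points of the kept anchors then hit every hull, and hence every hyperedge of the type.

Suppose that $6(40\lceil m/w\rceil+1)$ kept anchors are pairwise dependent.
If $a$ is earlier than $b$, then $p_a\notin h_b$, and so $p_b\in h_a$.
Using~\ref{F2}, we greedily find six of them, numbered $1,\dots,6$ in their order, with $p_b\notin G(v_a)$ for all $a<b$.
As $y(p_b)\le\beta_a$, this and~\ref{F1} give
\begin{equation}\label{eq:interleave}
v_a\prec p_b\preceq v_b \qquad\text{for } a<b.
\end{equation}
Since $\beta_b\ge\beta_a$, property~\ref{Z1} now forces $\alpha_b>\alpha_a$.
So $p_a\in\omega_a\subseteq\omega_b$, and $p_a\notin h_b$ means that $|p_a-p_b|>K\lambda_b$.

On the other hand, $p_b\in\omega_a\setminus T_\eta(v_a)$ by~\eqref{eq:sandwich}, and $\beta_a-y(p_b)\le\lambda_b$ by~\ref{F1}.
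Hence $0\le\alpha_a-x(p_b)\le\lambda_b/\eta$, and so $|v_a-p_b|\le C\lambda_b$.
Thus $v_1,\dots,v_5$ lie in $B(p_6,C\lambda_6)$.
Two of them, $v_a$ and $v_b$ with $a<b\le5$, lie in the same one of the four intervals that~\ref{Z2} provides for this disk.
By~\eqref{eq:interleave} this interval contains $p_b$.
So $|p_b-p_6|\le C'\lambda_6<K\lambda_6$, a contradiction.
\end{proof}

It remains to put the types together.

\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
For every type take the set of anchors given by Lemma~\ref{lem:deep} or Lemma~\ref{lem:flat}, and let $X$ consist of the points of all these anchors.
Then $X$ is hitting.
Since $m/w\le1/\eps$, each of these sets of anchors is $\ell$-sparse for some $\ell=\ell(P)$.

Let $f$ be a homothet with $m$ points of $V$, and consider the kept anchors of one type whose points lie in $f$.
No $\ell$ of them are pairwise dependent.
By Lemma~\ref{lem:shallow}, no $T$ of them are pairwise independent.
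So their number is less than the Ramsey number $R(\ell,T)$.
Summing over the types shows that $X$ is $t$-shallow for some $t=t(P)$.
The bound on $m_{\Rcal_P}(k)$ follows from Lemma~\ref{lem:KP}.
\end{proof}

\section{Conclusions}

All eight colorable range families listed in~\cite{PU} now have $m_\Rcal(k)=\Theta(k)$, and for each of them it is known whether shallow hitting sets exist.
Table~\ref{tab:summary} shows the entries that have changed.
Translates of $P$ are covered by Theorem~\ref{thm:polygons} because they are homothets.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
range family & shallow hitting sets & earlier $m_\Rcal(k)$ & $m_\Rcal(k)$ now\\
\midrule
octants in $\Rbb^3$ & no~\cite{CKMPUV23} & $O(k^{5.09})$ & $\Theta(k)$, Thm.~\ref{thm:octants}\\
homothets of a triangle & yes, Thm.~\ref{thm:polygons} & $O(k^{4.09})$ & $\Theta(k)$, Thm.~\ref{thm:polygons}\\
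axis-aligned squares & yes, Thm.~\ref{thm:polygons} & $O(k^{8.75})$ & $\Theta(k)$, Thm.~\ref{thm:polygons}\\
translates of a convex polygon & yes, Thm.~\ref{thm:polygons} & $O(k)$ & $\Theta(k)$~\cite{GV09}\\
homothets of a convex polygon & yes, Thm.~\ref{thm:polygons} & no finite bound & $\Theta(k)$, Thm.~\ref{thm:polygons}\\
\bottomrule
\end{tabular}
\caption{The new bounds. In the last two rows the constants depend on the polygon.}
\label{tab:summary}
\end{table}

The dependence on $P$ in Theorem~\ref{thm:polygons} is necessary.
Indeed, every finite hypergraph captured by disks is also captured by homothets of a polygon close to a disk, and $m_\Rcal(2)=\infty$ for disks~\cite{PP16}.
Our constants, however, are enormous, and it would be interesting to have reasonable ones for octants and squares.

We do not answer Question~\ref{que:linear} for arbitrary range families, nor its abstract version.
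The proof of Theorem~\ref{thm:octants} shows that a linear bound needs only two ingredients: a list coloring that supplies a fixed fraction of the common colors, and a composition with constant loss.
The first comes from sparsity alone.
The second uses that a lifted point set is again an instance of the same problem, and we do not know a substitute for this in general.

\end{document}
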